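\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\BL{\operatorname{BL}}
\def\rem{\operatorname{rem}}

\title{The Brualdi--Liu conjecture on lower multiexponents of primitive digraphs: a proof using walks modulo the girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$th lower multiexponent of a primitive digraph is the least $t$ for which some $k$ nodes together reach every node by walks of length exactly $t$. In 1990, Brualdi and Liu conjectured that its maximum over the primitive digraphs with $n$ nodes is $1+(2n-k-2)q-kq^2$, where $q=\lfloor (n-1)/k\rfloor$. We prove this conjecture for all $n$ and $k$, and we show that the Wielandt digraph is the only extremal digraph when $2k\le n-2$.

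The proof compares the lengths of walks modulo the girth, which turns the question into a covering problem on a tree. We also obtain sharp versions of the bound in terms of the cyclicity of a strongly connected digraph and of the Boolean rank of a primitive matrix.
\end{abstract}

\section{Introduction}

A Boolean matrix is a matrix over the semiring $\{0,1\}$ in which $1+1=1$. An $n\times n$ Boolean matrix $A$ determines a digraph $D$ with $n$ nodes, and $(A^t)_{ij}=1$ exactly when $D$ has a walk of length $t$ from $i$ to $j$. Both $A$ and $D$ are called \emph{primitive} if some power of $A$ has no zero entry. The first such power defines the \emph{exponent}, which is at most $(n-1)^2+1$ by Wielandt's theorem~\cite{Wie}. This value is attained by the \emph{Wielandt digraph} $W_n$, with nodes $v_0,\ldots,v_{n-1}$ and arcs
\begin{equation}\label{e:Wn}
v_i\to v_{i-1}\quad(1\le i\le n-1),\qquad v_0\to v_{n-1},\qquad v_0\to v_{n-2}.
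\end{equation}

Brualdi and Liu~\cite{BL} extended the exponent to sets of nodes. For a nonempty set $X$, let $\exp_D(X)$ be the least $t\ge0$ such that every node is the end of a walk of length $t$ starting in $X$. In a network whose nodes forward a message to all their out-neighbours and then forget it, this is the first time at which a message placed on $X$ is held by all nodes. The \emph{$k$th lower} and \emph{upper multiexponents} are
\[
f(D,k)=\min_{|X|=k}\exp_D(X),\qquad F(D,k)=\max_{|X|=k}\exp_D(X).
\]
Thus $f(D,k)$ is the least $t$ such that $A^t$ has a $k\times n$ submatrix without a zero column.

The largest value of $F(D,k)$ for $k<n$ is $(n-k)(n-1)+1$, as shown by Liu and Li~\cite{LiuLi}, and the extremal matrices were described by Liu and Zhou~\cite{LiuZhou}. For the lower multiexponent, Brualdi and Liu found that $f(W_n,k)$ is equal to what we will call the \emph{Brualdi--Liu number}
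\begin{equation}\label{e:BL}
\BL(n,k)=1+(2n-k-2)\left\lfloor\frac{n-1}{k}\right\rfloor-k\left\lfloor\frac{n-1}{k}\right\rfloor^2,
\qquad 1\le k\le n-1.
\end{equation}
They proved that every primitive digraph with $n$ nodes satisfies
\begin{equation}\label{e:conj}
f(D,k)\le \BL(n,k)
\end{equation}
when $k=1$ or $k=n-1$, and conjectured~\eqref{e:conj} for $2\le k\le n-2$. For a digraph with a cycle of length $s$, they gave the upper bounds $n-k$ if $s\le k$ and $1+s(n-k-1)$ if $s>k$. The latter can be of order $n(n-k)$, whereas $\BL(n,k)$ is of order $n(n-k)/k$. We refer to Liu~\cite{LiuSurvey} and Liu and Lai~\cite{LiuLai} for later work on generalized exponents, including special cases. To our knowledge, the general conjecture has remained open.

Our main result, Theorem~\ref{th:main} (Section~\ref{s:main}), proves~\eqref{e:conj} for all $n$ and $k$. It also shows that equality holds only for $W_n$ when $2k\le n-2$.

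We fix a shortest cycle, of length $s$, and classify the walks ending on it by a residue modulo $s$, called their phase. Adjusting walks modulo the length of a distinguished cycle is a standard device in bounds on transients; see Hartmann and Arguelles~\cite{HA} and Merlet, Nowak and Sergeev~\cite{MNS}. Here the task is to select $k$ phases that serve all nodes. For digraphs of small girth (Section~\ref{s:small}) we do this with a pairing argument and with a tree in the $s$th power of $D$, the power used by Dulmage and Mendelsohn~\cite{DM}. For large girth this tree can lose an additive term of order $n$. We recover it in Section~\ref{s:large} by building a tree on the phases themselves, in which a prescribed set of phases can be changed early and few arcs enter that set. Lemma~\ref{l:tree} converts these two properties into the exact bound.

Wielandt's bound was refined by Schwarz~\cite{Sch} and Kim~\cite{Kim} using the cyclicity $\gamma$, and by Gregory, Kirkland and Pullman~\cite{GKP} using the Boolean rank $r$. In Section~\ref{s:ext} we obtain the corresponding bounds
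\[
\gamma\cdot\BL\left(\left\lfloor\frac n\gamma\right\rfloor,\left\lfloor\frac k\gamma\right\rfloor\right)+(n\rem\gamma)
\qquad\text{and}\qquad \BL(r,k)+1
\]
on $f(D,k)$, where $n\rem\gamma=n-\gamma\lfloor n/\gamma\rfloor$. The first is sharp when $\gamma$ divides $k$ (Theorem~\ref{th:cyc}), and the second whenever $k<r<n$ (Theorem~\ref{th:rank}). The two reductions to Theorem~\ref{th:main} follow arguments that Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev~\cite[Section 3]{KMNS} gave for tropical matrices.

\section{Preliminaries}\label{s:prel}

This section restates the problem with the arcs reversed, collects the properties of $\BL(n,k)$ that we need, and introduces phases and ears. The standard facts in the next paragraph are the only results that we use without proof.

\subsection{Digraphs, walks and targets}

Digraphs are finite and may have loops. A \emph{path} is a walk without repeated nodes, and a \emph{cycle} is a closed walk of positive length in which only the ends coincide. The \emph{girth} of a strongly connected digraph $D$ is the least length of a cycle, and its \emph{cyclicity} $\gamma$ is the greatest common divisor of these lengths. The power $D^t$ has an arc from $v$ to $w$ when $D$ has a walk of length $t$ from $v$ to $w$. A digraph is primitive if and only if it is strongly connected with $\gamma=1$. In general, the nodes of a strongly connected digraph split into $\gamma$ cyclically ordered \emph{cyclic classes}, every arc leads from one class to the next, and $D^\gamma$ induces a primitive digraph on each class. See Brualdi and Ryser~\cite[Section 3.4]{BR}.

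\begin{definition}
A set $Y$ of nodes is a \emph{$t$-target} if every node has a walk of length exactly $t$ to a node of $Y$. We denote by $\tau(D,k)$ the least $t\ge 0$ for which $D$ has a $t$-target with at most $k$ nodes.
\end{definition}

Replacing each node of a $t$-target by one of its out-neighbours gives a $(t+1)$-target. Hence targets with at most $k$ nodes exist for all $t\ge\tau(D,k)$.

If $D'$ is obtained by reversing all arcs of $D$, then $f(D,k)=\tau(D',k)$. Reversal preserves strong connectivity, girth, cyclicity and Boolean rank, and $W_n$ is isomorphic to its reverse. It therefore suffices to prove each of our theorems with $\tau$ in place of $f$, and we will do so.

\subsection{The Brualdi--Liu number and the Wielandt digraph}

We set $\BL(n,k)=0$ for $k\ge n$. For $1\le k\le n-1$ and $j\ge0$, define
\begin{equation}\label{e:Phi}
\Phi_j(n,k)=1+2\sum_{i=1}^j(n-1-ik)=1+(j-1)(n-1)+(j+1)(n-1-jk).
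\end{equation}
Then $\BL(n,k)=\Phi_q(n,k)$ for $q=\lfloor(n-1)/k\rfloor$, that is,
\[
\BL(n,k)=1+2\sum_{i\ge1}\max(n-1-ik,\,0).
\]
The following properties can be read off from this formula.

\begin{lemma}\label{l:arith}
Let $1\le k\le n-1$.
\begin{itemize}
\item[{\rm(i)}] $\Phi_j(n,k)\le\BL(n,k)$ for all $j\ge0$, with equality if $jk\le n-1\le(j+1)k$.
\item[{\rm(ii)}] $\Phi_1(n,k)=2(n-k)-1$, and this is less than $\BL(n,k)$ if $2k\le n-2$.
\item[{\rm(iii)}] $\BL(n',k)<\BL(n,k)$ for $n'<n$, and $\BL(n,k')>\BL(n,k)$ for $1\le k'<k$.
\end{itemize}
\end{lemma}

The next statement is due to Brualdi and Liu~\cite{BL}. We include a proof for completeness.

\begin{proposition}\label{p:lower}
For $1\le k\le n-1$ we have $\tau(W_n,k)\ge\BL(n,k)$.
\end{proposition}
\begin{proof}
Put $N=n-1$ and let $Y$ be a $t$-target with $|Y|\le k$. Then $t\ge1$, which settles the case $k=N$. Otherwise write $N=pk+m$ with $p\ge1$ and $1\le m\le k$. By Lemma~\ref{l:arith}(i),
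\[
\BL(n,k)=1+(p-1)N+(p+1)m.
\]
The only in-neighbour of $v_N$ is also an in-neighbour of $v_{N-1}$, so we may assume that $v_N\notin Y$.

Consider a walk of length $t$ from $v_i$, where $1\le i\le N$, to $v_y\in Y$, and suppose that it uses the arc $v_0\to v_N$ exactly $j$ times. This arc preserves the index modulo $N$, and all other arcs decrease it by $1$. Hence $y+t\equiv i+j\pmod N$. If $j\ge1$, we also have $t\ge i+(j-1)(N+1)+2$.

Extend $\{y+t\colon v_y\in Y\}$ to a set $Z$ of exactly $k$ residues modulo $N$. Cut $\Z_N$ into $k$ cyclic intervals, each ending at an element of $Z$. If an interval has $a\ge2$ elements and starts at $i\in\{1,\ldots,N\}$, then the walk from $v_i$ has $j\ge a-1$, so
\[
t\ge i+(a-2)(N+1)+2.
\]
If $a\ge p+2$ for some interval, then $t>pN+1\ge\BL(n,k)$, because $(p+1)m\le N$. Otherwise at least $m$ intervals have $p+1$ elements. They are disjoint, so one of them starts at some $i\ge1+(m-1)(p+1)$. This gives
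\[
t\ge3+(m-1)(p+1)+(p-1)(N+1)=\BL(n,k).\qedhere
\]
\end{proof}

\subsection{Phases and ears}

From here to the end of Section~\ref{s:main}, $D$ is a primitive digraph with $n$ nodes and girth $s$, and $1\le k\le n-1$. We fix a shortest cycle $C=c_0c_1\ldots c_{s-1}c_0$, with indices modulo $s$, and put
\[
b=n-s.
\]
Every node has a path of length at most $b$ to $C$. We identify $\Z_s$ with $\{0,\ldots,s-1\}$.

\begin{definition}
The \emph{phase} of a walk of length $\ell$ ending at $c_i$ is $\ell-i\in\Z_s$.

An \emph{ear} is a walk of positive length with both ends on $C$, whose inner nodes, if any, are distinct and lie outside $C$. Its ends may coincide. The \emph{shift} of an ear of length $\ell$ from $c_i$ to $c_j$ is $\ell+i-j\in\Z_s$.
\end{definition}

Extending a walk along $C$ preserves its phase, and extending it by an ear adds the shift of that ear to its phase. Shifts do not depend on which node of $C$ is called $c_0$.

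\begin{lemma}\label{l:pad}
Let $Z\subseteq\Z_s$ have at most $k$ elements. If every node has a walk to $C$ of length at most $t$ and with phase in $Z$, then $\tau(D,k)\le t$.
\end{lemma}
\begin{proof}
Extend these walks along $C$ to length $t$. They end in $\{c_{t-z}\colon z\in Z\}$.
\end{proof}

\begin{lemma}\label{l:ears}
Every ear has length at most $b+1$ and shift at most $b$. If $n\le2s$, then the shifts of the ears generate $\Z_s$.
\end{lemma}
\begin{proof}
An ear has at most $b$ inner nodes. An ear from $c_i$ to $c_j$, followed by the path along $C$ from $c_j$ to $c_i$, is a cycle. Its length lies between $s$ and $s+b$ and is congruent to the shift modulo $s$, so the shift is at most $b$.

Now let $n\le2s$, and let $d\ge1$ divide $s$ and all shifts. A cycle meeting $C$ is a concatenation of ears, so its length is congruent modulo $s$ to a sum of shifts. A cycle avoiding $C$ has length at most $b\le s$, hence exactly $s$. Thus $d$ divides all cycle lengths, and $d=1$.
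\end{proof}

\section{Covering a tree}\label{s:tree}

In this section we prove the counting lemma behind our upper bounds. The greedy procedure in its proof is the usual one for distance domination in trees; compare Meir and Moon~\cite{MM} and Slater~\cite{Sla}. Part~(i) is standard, while parts~(ii) and~(iii) are the refinements that we need.

An \emph{in-tree} is a rooted tree with an arc from each node other than the root to its parent. Let $U$ be a set of its nodes and let $p\ge1$. Put $\rho(x)=p$ for $x\in U$ and $\rho(x)=p-1$ for $x\notin U$. A \emph{$(U,p)$-cover} is a set $Y$ such that every node $x$ has a path of length at most $\rho(x)$ to $Y$. An arc is \emph{entering} if it starts outside $U$ and ends in $U$. When the tree is a directed path, a \emph{run} is a maximal nonempty segment of it contained in $U$.

\begin{lemma}\label{l:tree}
Consider an in-tree with $pk+m$ nodes, where $p\ge1$ and $1\le m\le k$, and a set $U$ with $e$ entering arcs.
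\begin{itemize}
\item[{\rm(i)}] If $U$ contains all nodes, then there is a $(U,p)$-cover with at most $k$ nodes.
\item[{\rm(ii)}] If the root is not in $U$ and there is no $(U,p)$-cover with at most $k$ nodes, then
\begin{equation}\label{e:tree}
|U|\le(p+1)(m-1)+(p-1)e.
\end{equation}
\item[{\rm(iii)}] In the situation of {\rm(ii)}, suppose that~\eqref{e:tree} is an equality, that $p\ge2$, and that the tree is a directed path starting in $U$. Then, modulo $p+1$, the size of the first run is $0$ and the size of every other run is $p-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h(x)$ be the distance from $x$ to the root. Starting with $Y=\emptyset$, repeat the following step as long as some remaining node satisfies $h(x)\ge\rho(x)$. Choose a remaining node $x$ with the largest value of $h(x)-\rho(x)$, and let $y$ be its ancestor at distance $\rho(x)$. Add $y$ to $Y$, and delete $y$ together with its remaining descendants. We call the deleted set a \emph{block}. If any nodes remain at the end, add the root to $Y$.

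Every node $z$ of the block just described satisfies
\[
h(z)-h(y)=h(z)-\bigl(h(x)-\rho(x)\bigr)\le\rho(z),
\]
and every node $z$ remaining at the end has $h(z)<\rho(z)$. Hence $Y$ is a $(U,p)$-cover. The block contains the path from $x$ to $y$, so it has at least $\rho(x)+1\ge p$ nodes.

Suppose that $|Y|>k$. After the first $k$ blocks $B_1,\ldots,B_k$ have been deleted, there remains a nonempty set $R$, which contains the root. Counting nodes gives
\begin{equation}\label{e:excess}
\sum_{i=1}^k(|B_i|-p)+(|R|-1)=m-1.
\end{equation}

(i): Here every block has at least $p+1$ nodes, so~\eqref{e:excess} contradicts $m\le k$.

(ii): As the root is not in $U$, we have $|R\cap U|\le|R|-1\le(p+1)(|R|-1)$. A block $B_i$ with $p+j$ nodes, where $j\ge1$, satisfies
\[
|B_i\cap U|\le p+j\le(p+1)j.
\]
A block $B_i$ with exactly $p$ nodes is a path starting outside $U$. If it meets $U$, then it contains an entering arc. Hence $|B_i\cap U|\le(p-1)e_i$, where $e_i$ is the number of entering arcs with both ends in $B_i$. Adding these inequalities and using~\eqref{e:excess}, we obtain~\eqref{e:tree}.

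(iii): All the inequalities just added are now equalities. Thus $R$ consists of the root, and every block with more than $p$ nodes has exactly $p+1$ nodes, all in $U$. A block with $p$ nodes either avoids $U$ or has all nodes but the first in $U$. Since $p\ge2$, every entering arc lies in a block of this last kind. The blocks are consecutive segments of the path. Therefore the first run is a union of blocks of size $p+1$, and every other run consists of $p-1$ nodes followed by zero or more such blocks.
\end{proof}

\section{The case of small girth}\label{s:small}

This section contains two bounds. The first will be used when the girth is small compared with $n$, and the second when it is small compared with $k$.

\subsection{A bound of Dulmage--Mendelsohn type}

\begin{proposition}\label{p:DM}
Let $q=\lfloor(n-1)/k\rfloor$. Then $\tau(D,k)\le n+s(q-1)$. If $3k<2s<n$, then this bound is less than $\BL(n,k)$.
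\end{proposition}
\begin{proof}
Since $D$ is primitive, $D^s$ is strongly connected and has a spanning in-tree. We have $q\ge1$ and $qk<n\le(q+1)k$. By Lemma~\ref{l:tree}(i), there is a set $Y$ of at most $k$ nodes that every node reaches in $D$ by a walk of length $js$ for some $0\le j\le q$. For each $y\in Y$, fix a path of length at most $b$ from $y$ to $C$. Prefixing it with a walk of length $js$ does not change its phase. Lemma~\ref{l:pad} gives $\tau(D,k)\le qs+b=n+s(q-1)$.

Now let $3k<2s\le n-1$, and write $n-1=qk+a$. Then either $q\ge4$, or $q=3$ and $a\ge1$. By~\eqref{e:Phi},
\begin{align*}
\BL(n,k)-n-s(q-1)&=(q-1)(n-1-s)-(n-1)+(q+1)a\\
&\ge\tfrac12(q-3)(n-1)+(q+1)a>0.\qedhere
\end{align*}
\end{proof}

\subsection{Merging phases in pairs}

\begin{proposition}\label{p:pairs}
If $2s\le3k$, then $\tau(D,k)\le2(n-k)-1$.
\end{proposition}
\begin{proof}
Let $V$ be the set of nodes. Define $\pi\colon V\to V$ by setting $\pi(c_i)=c_{i+1}$ and, for $v$ outside $C$, by taking for $\pi(v)$ an out-neighbour of $v$ that is closer to $C$.

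Suppose first that $s\le k$, which is the case treated in~\cite{BL}. The only cycle of $\pi$ is $C$, so the sets $V\supseteq\pi(V)\supseteq\pi^2(V)\supseteq\cdots$ decrease strictly until they equal the node set of $C$. Hence $\pi^{n-k}(V)$ is an $(n-k)$-target with at most $k$ nodes, and $n-k\le2(n-k)-1$.

Now let $m=s-k\ge1$, so that $m\le s/3$. Denote by $\varphi(v)$ the phase of the path that follows $\pi$ from $v$ to $C$. Call an arc $(v,v')$ \emph{level} if $\varphi(v)=\varphi(v')+1$. All arcs $(v,\pi(v))$ are level. The length of a cycle of level arcs is divisible by $s\ge2$, so by primitivity some arc is not level.

Take a walk that starts on $C$ and contains such an arc, and let $(w,w')$ be its first arc that is not level. Every node $v$ can reach $w$ by level arcs. Removing cycles, we obtain a path of level arcs from $v$ to $w$, whose length $\ell(v)$ satisfies
\begin{equation}\label{e:ell}
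\ell(v)\le n-1=b+s-1,\qquad \ell(v)\equiv\varphi(v)-\varphi(w)\pmod s.
\end{equation}
Continue this path by $(w,w')$ and then follow $\pi$ to $C$. The resulting walk $Q_v$ has length at most $\ell(v)+1+b$ and phase $\varphi(v)+\varepsilon$, where $\varepsilon=1+\varphi(w')-\varphi(w)\ne0$ in $\Z_s$.

Consider the cyclic interval
\[
I=\{\varphi(w)+b+j\colon 0\le j\le2m-2\}\subseteq\Z_s.
\]
If $\varphi(v)\in I$, then~\eqref{e:ell} gives $\ell(v)\le b+2m-2$. In that case $Q_v$ has length at most $2b+2m-1=2(n-k)-1$.

The arcs $x\to x+\varepsilon$ split $\Z_s$ into cycles of a common length $\lambda\ge2$, each of which meets every interval of $s/\lambda$ consecutive residues. The complement of $I$ is an interval of $s-2m+1>s/3$ residues. Hence, if $\lambda\ge3$, none of these cycles lies in $I$. In all cases, the graph induced on $I$ is therefore bipartite. As $|I|=2m-1$, there is a set $M\subseteq I$ with $|M|=m$ and $(M+\varepsilon)\cap M=\emptyset$.

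The set $Z=\Z_s\setminus M$ has $k$ elements. We apply Lemma~\ref{l:pad} to $Z$, using the path along $\pi$ when $\varphi(v)\in Z$ and the walk $Q_v$ when $\varphi(v)\in M$.
\end{proof}

\section{The case of large girth}\label{s:large}

Throughout this section we assume that $n\le2s$ and $k<s$. We first arrange the phases in a tree with few entering arcs (Lemma~\ref{l:build}), and then apply Lemma~\ref{l:tree} to it (Proposition~\ref{p:large}).

Since $s\ge2$, Lemma~\ref{l:ears} shows that some shift is nonzero. Let $\delta$ be the least positive shift, so that $1\le\delta\le\min(b,s-1)$, and fix an ear $P$ with shift $\delta$. We number the nodes of $C$ so that $P$ starts at $c_b$.

\subsection{Phase trees}

A walk of length $b$ with phase $x$ ends at $c_{b-x}$, which is $x$ arcs before the start of $P$. Small phases can therefore be changed early. This motivates the following definition.

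\begin{definition}\label{d:tree}
Let $u\ge1$ be an integer and let $U=\{x\in\{0,\ldots,s-1\}\colon x<u\}$. A \emph{phase tree} for $u$ is an in-tree on $\Z_s$ in which every arc $(x,x')$ is labelled by an ear of shift $x'-x$, subject to the following condition: if $x\in U$, then the path along $C$ from $c_{b-x}$ to the start of this ear has length at most $u-1$.
\end{definition}

\begin{lemma}\label{l:time}
If a phase tree for $u$ has a $(U,p)$-cover with at most $k$ nodes, then
\[
\tau(D,k)\le2b+u+(p-1)n.
\]
\end{lemma}
\begin{proof}
From any node of $D$, take a walk of length exactly $b$ to $C$, and let $x$ be its phase. Follow the tree from $x$ to the cover. For each tree arc, extend the walk along $C$ to the start of the ear labelling that arc, and then along the ear. The final walk has its phase in the cover.

Each extension has length at most $(s-1)+(b+1)=n$. If $x\notin U$, there are at most $p-1$ extensions. If $x\in U$, there are at most $p$, and the first has length at most $(u-1)+(b+1)$. In both cases the total length is at most $2b+u+(p-1)n$, and Lemma~\ref{l:pad} applies.
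\end{proof}

\begin{lemma}\label{l:build}
For every $u\ge1$ there is a phase tree with root $s-1$ in which all entering arcs start in $\{s-\delta,\ldots,s-2\}$. In particular, it has at most $\delta-1$ entering arcs.
\end{lemma}
\begin{proof}
Let $d=\gcd(s,\delta)$, so that $d\le\delta$ and $d\le s/2$. The orbits of $x\mapsto x+\delta$ on $\Z_s$ are the residue classes modulo $d$. By Lemma~\ref{l:ears}, any class can be reached from any other by adding shifts. Hence there is an in-tree on the classes, rooted at the class of $s-1$, in which each class $K$ other than the root is sent to its parent by the shift of some ear $P_K$.

We choose an \emph{exit} in each class. The exit of the root class is $s-1$. For every other class $K$ there are two cases.
\begin{itemize}
\item[(a)] If $K\not\subseteq U$, the exit is the largest element of $K$. It lies outside $U$ and is at least $s-d$.
\item[(b)] If $K\subseteq U$, then $u-1\ge s-d\ge d$. The nodes $c_{b-x}$ with $x\in K$ are spaced $d$ apart on $C$. We take as the exit an $x\in K$ for which $c_{b-x}$ is at most $d-1$ arcs before the start of $P_K$.
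\end{itemize}
Give each $x$ that is not an exit the arc to $x+\delta$, labelled by $P$. For each class $K$ other than the root, give its exit the arc obtained by adding the shift of $P_K$, labelled by $P_K$.

From any element, these arcs lead to the exit of its class, then to the parent class, and eventually to $s-1$. They therefore form an in-tree. The condition of Definition~\ref{d:tree} holds for an element $x\in U$ that is not an exit, because $c_{b-x}$ is $x\le u-1$ arcs before $c_b$. For an exit in $U$ other than the root, it holds by~(b).

Let an entering arc start at $x$, so that $x\notin U$ and $x\ne s-1$. If $x$ is an exit, then $x\ge s-d\ge s-\delta$ by~(a). Otherwise $(x+\delta)\rem s<u\le x$, which again forces $x\ge s-\delta$.
\end{proof}

\subsection{The bound and its strict form}

\begin{proposition}\label{p:large}
Let $n\le2s$ and $k<s$, and write $s=pk+m$ with $p\ge1$ and $1\le m\le k$. Then
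\begin{itemize}
\item[{\rm(i)}] $\tau(D,k)\le\Phi_p(n,k)$;
\item[{\rm(ii)}] $\tau(D,k)\le\Phi_p(n,k)-1$ if $p\ge2$ and $b\ge2$.
\end{itemize}
\end{proposition}
\begin{proof}
Put
\[
u_0=(p+1)(m-1)+(p-1)(b-1).
\]
Since $n-1-pk=m+b-1$, formula~\eqref{e:Phi} gives
\begin{equation}\label{e:budget}
\Phi_p(n,k)=1+(p-1)(n-1)+(p+1)(m+b-1)=2b+(u_0+1)+(p-1)n.
\end{equation}
Call a phase tree \emph{good} if it has a $(U,p)$-cover with at most $k$ nodes. By~\eqref{e:budget} and Lemma~\ref{l:time}, we need a good phase tree for $u=u_0+1$ in part~(i), and for $u=u_0\ge1$ in part~(ii). If $u\ge s$, then the tree of Lemma~\ref{l:build} is good by Lemma~\ref{l:tree}(i). We may thus assume that $u<s$. Then $|U|=u$, and the root $s-1$ of that tree is not in $U$.

\textbf{Proof of (i):} The tree of Lemma~\ref{l:build} has $e\le\delta-1\le b-1$ entering arcs. Since $|U|=u_0+1$, inequality~\eqref{e:tree} fails, and the tree is good by Lemma~\ref{l:tree}(ii).

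\textbf{Proof of (ii):} Suppose that no phase tree for $u=u_0$ is good. Applying~\eqref{e:tree} to the tree of Lemma~\ref{l:build} and using $p\ge2$, we get
\[
b-1\le e\le\delta-1\le b-1.
\]
Thus $\delta=b$, and each of $s-b,\ldots,s-2$ starts an entering arc. As $b\ge2$, this includes $s-b$, so $u\le s-b$. By the minimality of $\delta$ and Lemma~\ref{l:ears}, every shift is $0$ or $b$, and $\gcd(s,b)=1$.

It follows that the path $0\to b\to2b\to\cdots\to(s-1)b$ in $\Z_s$, with all arcs labelled by $P$, is also a phase tree for $u$. It starts in $U$, and its root $s-b$ is outside $U$. Its entering arcs start in $\{s-b+1,\ldots,s-1\}$, so there are at most $b-1$ of them. This tree is not good either. By Lemma~\ref{l:tree}(ii), it has exactly $b-1\ge1$ entering arcs, hence at least two runs, and~\eqref{e:tree} is an equality for it.

The path is a concatenation of the increasing progressions $y,y+b,y+2b,\ldots$ in $\{0,\ldots,s-1\}$, where $0\le y<b$, and each progression ends outside $U$. The runs are therefore the nonempty intersections of these progressions with $U$. They have sizes $\lceil(u-y)/b\rceil$, with $y=0$ for the first run. So each later run has the same size as the first or one node fewer. Lemma~\ref{l:tree}(iii) now gives $p-1\equiv0$ or $p-1\equiv p\pmod{p+1}$. Both are impossible for $p\ge2$.
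\end{proof}

\section{The bound of Brualdi and Liu}\label{s:main}

We now combine the two preceding sections to prove the conjecture and to describe the case of equality.

\begin{theorem}\label{th:main}
Let $D$ be a primitive digraph with $n$ nodes, and let $1\le k\le n-1$.
\begin{itemize}
\item[{\rm(i)}] $f(D,k)\le\BL(n,k)=f(W_n,k)$.
\item[{\rm(ii)}] If $2k\le n-2$, then $f(D,k)=\BL(n,k)$ if and only if $D$ is isomorphic to $W_n$.
\end{itemize}
\end{theorem}
\begin{proof}
\textbf{Proof of (i):} If $2s\le3k$, then $\tau(D,k)\le\Phi_1(n,k)$ by Proposition~\ref{p:pairs}. If $3k<2s<n$, then $\tau(D,k)<\BL(n,k)$ by Proposition~\ref{p:DM}. In the remaining case we have $k<s$ and $n\le2s$, so $\tau(D,k)\le\Phi_p(n,k)$ by Proposition~\ref{p:large}(i). The upper bound follows from Lemma~\ref{l:arith}(i), and $W_n$ attains it by Proposition~\ref{p:lower}.

\textbf{Proof of (ii):} Let $2k\le n-2$, put $T=\BL(n,k)$, and suppose that $\tau(D,k)=T$. By Lemma~\ref{l:arith}(ii), we are in the last case above and $p\ge2$. Proposition~\ref{p:large}(ii) then gives $b=1$, so $s=n-1\ge3$.

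Let $z$ be the node outside $C$. Since $C$ is a shortest cycle, it has no chords, and $D$ has no loops. Any two arcs $c_i\to z$ and $z\to c_j$ lie on a cycle of length $2+((i-j)\rem s)$. This length is at least $s$, so $j\in\{i+1,i+2\}$ modulo $s$. By primitivity, $j=i+1$ for some such pair. After renumbering, $D$ contains $C$ and the arcs $c_0\to z\to c_1$, which together form a copy $W$ of $W_n$. The only further arcs that $D$ can have are $z\to c_2$ and $c_{-1}\to z$.

Suppose that $D\ne W$. If $c_{-1}\to z$ is an arc, then replacing $c_0$ by $z$ in $C$ gives another shortest cycle. The node $c_0$ outside this cycle has the in-neighbour $c_{-1}$ on it, and has arcs to the next two nodes $z$ and $c_1$. Thus, changing $C$ and $W$ if necessary, we may assume that $z\to c_2$ is an arc of $D$.

By part~(i), $W$ has a $T$-target $Y$ with at most $k$ nodes, and $T\ge2$. In $W$, each node of $C$ is the only out-neighbour of some node, so each has a walk of length $T-1$ to $Y$. For $c_1$, this walk begins with $c_1\to c_2$. Replacing that arc by $z\to c_2$ gives a walk of length $T-1$ from $z$ to $Y$ in $D$. Hence $Y$ is a $(T-1)$-target of $D$, a contradiction. Therefore $D=W$.
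\end{proof}

The condition in part~(ii) cannot be weakened to $2k\le n-1$. Consider the primitive digraph with arcs $4\to3\to2\to1\to0$, $0\to4$ and $0\to2$. The walks of length $4$ from the nodes $4$, $3$ and $2$ end in the disjoint sets $\{0\}$, $\{2,4\}$ and $\{1,3\}$. Hence $\tau(D,2)=5=\BL(5,2)$, although the girth is $3$.

\section{Bounds using cyclicity and Boolean rank}\label{s:ext}

In this section we deduce two refinements of Theorem~\ref{th:main}(i). The upper bounds are obtained by passing to a smallest cyclic class and by exchanging the factors of a factorization, as in \cite[Theorems 3.2 and 3.4]{KMNS}.

For sharpness we use the \emph{line digraph} $L(D)$. Its nodes are the arcs of $D$, and it has an arc from $\alpha$ to $\beta$ when $\alpha$ ends where $\beta$ starts.

\begin{lemma}\label{l:line}
If $D$ is strongly connected and has more than $k\ge1$ nodes, then $\tau(L(D),k)\ge\tau(D,k)+1$.
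\end{lemma}
\begin{proof}
Let $Y$ be a $t$-target of $L(D)$ with $|Y|\le k$. As $D$ has more than $k$ arcs, $t\ge1$. A walk of length $t$ from $\alpha$ to $\beta$ in $L(D)$ gives a walk of length $t-1$ in $D$ from the end of $\alpha$ to the start of $\beta$. Every node of $D$ is the end of an arc, so the starts of the arcs in $Y$ form a $(t-1)$-target of $D$.
\end{proof}

\subsection{Using the cyclicity}

The definition of $f(D,k)$ makes sense for any strongly connected digraph, with $\exp_D(X)=\infty$ when no suitable $t$ exists. The value is finite exactly when $k$ is at least the cyclicity, since $X$ must meet every cyclic class.

\begin{theorem}\label{th:cyc}
Let $D$ be strongly connected with $n$ nodes and cyclicity $\gamma$, and let $\gamma\le k<\gamma\lfloor n/\gamma\rfloor$. Then
\[
f(D,k)\le\gamma\cdot\BL\left(\left\lfloor\frac n\gamma\right\rfloor,\left\lfloor\frac k\gamma\right\rfloor\right)+(n\rem\gamma).
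\]
For all such $n$, $\gamma$ and $k$ with $\gamma$ dividing $k$, some digraph attains this bound.
\end{theorem}
\begin{proof}
Put $n'=\lfloor n/\gamma\rfloor$, $k'=\lfloor k/\gamma\rfloor$, $a=n\rem\gamma$ and $T=\BL(n',k')$. Note that $1\le k'<n'$. Say that a cyclic class is \emph{gathered at time $t$} if all its nodes have walks of length $t$ to some set of at most $k'$ nodes. It is then gathered at all later times, and the preceding class is gathered at time $t+1$. Applying Theorem~\ref{th:main} to $D^\gamma$, we see that a class with $\nu$ nodes is gathered at time $\gamma\BL(\nu,k')$; this is trivial if $\nu\le k'$.

If some class has fewer than $n'$ nodes, then it is gathered at time $\gamma(T-1)$ by Lemma~\ref{l:arith}(iii), so all classes are gathered at time $\gamma T-1$. Otherwise at most $a$ classes have more than $n'$ nodes, and every class is at most $a$ steps before a class with exactly $n'$ nodes. In both cases all $\gamma$ classes are gathered at time $\gamma T+a$, which proves the bound.

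Now let $k=\gamma k'$. Define $D_0$ on the nodes $v_0,\ldots,v_{\gamma n'-1}$ by the arcs
\[
v_i\to v_{i-1}\quad(i\ge1),\qquad v_0\to v_{\gamma n'-1},\qquad v_0\to v_{\gamma(n'-1)-1}.
\]
Its cyclic classes are $V_j=\{v_i\colon i\equiv j\pmod\gamma\}$ for $0\le j<\gamma$, and $D_0^\gamma$ induces $W_{n'}$ on $V_0$. The first $j$ steps of a walk from $V_j$ are forced, and they map $V_j$ onto $V_0$.

Let $Y$ be a $(\gamma T-1)$-target of $D_0$, and let $Y_j$ be the part of $Y$ reached from $V_j$ at that time. The sets $Y_j$ lie in different classes. Every node of $V_0$ has a walk of length $\gamma T-1-j$ to $Y_j$. Moving each node of $Y_j$ forward by $j+1$ steps thus gives a $T$-target of $W_{n'}$. By Proposition~\ref{p:lower} and Lemma~\ref{l:arith}(iii), we get $|Y_j|\ge k'$. Moreover, $Y_{\gamma-1}$ is a $(T-1)$-target of $W_{n'}$, so $|Y_{\gamma-1}|>k'$. Hence $|Y|>k$, and $\tau(D_0,k)\ge\gamma T$.

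The digraph $D_0$ consists of two cycles, of lengths $\gamma n'$ and $\gamma(n'-1)$, whose intersection is a path with $\gamma(n'-1)>a$ nodes. As long as this path has at least two nodes, passing to the line digraph gives a digraph of the same form, with the same cycle lengths and one common node fewer. It therefore has one more node in total. After $a$ such steps we obtain a digraph with $n$ nodes and cyclicity $\gamma$, for which $\tau\ge\gamma T+a$ by Lemma~\ref{l:line}.
\end{proof}

\subsection{Using the Boolean rank}

The \emph{Boolean rank} of a nonzero $n\times n$ Boolean matrix $A$ is the least $r$ for which $A=GH$ with Boolean matrices $G$ and $H$ of sizes $n\times r$ and $r\times n$.

\begin{theorem}\label{th:rank}
Let $D$ be the digraph of a primitive $n\times n$ matrix $A$ of Boolean rank $r$, and let $1\le k\le n-1$. Then
\[
f(D,k)\le\BL(r,k)+1.
\]
Whenever $k<r<n$, some such matrix attains this bound.
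\end{theorem}
\begin{proof}
Write $A=GH$ as above. By the minimality of $r$, the matrix $G$ has no zero column and $H$ has no zero row. Hence $(HG)^{t+1}=HA^tG$ has no zero entry for large $t$, so $HG$ is primitive. By Theorem~\ref{th:main}, its digraph has a $T$-target $Y$ with $|Y|\le k$, where $T=\BL(r,k)$; this is trivial if $k\ge r$. For each $y\in Y$, choose an index $j(y)$ with $H_{y,j(y)}=1$. The matrix $G$ has no zero row, because $A$ has none. The identity $A^{T+1}=G(HG)^TH$ now shows that $\{j(y)\colon y\in Y\}$ is a $(T+1)$-target of $D$.

Let $k<r$. The digraph $L(W_r)$ has $r+1$ nodes. It is strongly connected and has cycles of lengths $r$ and $r-1$, so it is primitive. Its matrix factors through the nodes of $W_r$, so its Boolean rank is at most $r$. Lemma~\ref{l:line} and Proposition~\ref{p:lower} give $\tau(L(W_r),k)\ge\BL(r,k)+1$. By the bound just proved and Lemma~\ref{l:arith}(iii), the rank is therefore exactly $r$.

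For $n>r+1$, repeatedly duplicate a row together with the corresponding column. This preserves primitivity and Boolean rank. It does not decrease $\tau$, since identifying a duplicate with its original maps $t$-targets to $t$-targets.
\end{proof}

\end{document}
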